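\documentclass[draftcls,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,amsthm,cite}

\newtheorem{definition}{Definition}
\newtheorem{lemma}{Lemma}
\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\sort}{{\sf sort}}

\begin{document}

\title{Binary MDS Array Codes with Optimal Update Complexity for All Parameters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In an $(n,k)$ maximum distance separable (MDS) array code, a change of one data symbol alters at least $r=n-k$ parity symbols. Binary codes that meet this bound, known as lowest-density MDS codes, have been sought for decades. To our knowledge, infinite families were available only for $\min\{k,r\}\le4$ and for special lengths. We prove that such codes exist for all $n$ and $k$.
First, we give an explicit construction in which every data symbol enters exactly $r$ parities, every parity is the sum of exactly $k$ data symbols, and any $r$ lost nodes are recovered by peeling. The codes are therefore MDS over every abelian group.
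Second, their node size is $\binom nk^{O(1)}$, which is optimal for peeling decoding up to the constant in the exponent.
Third, we determine exactly the proportions in which a binary MDS code with optimal update complexity can distribute its parity symbols among the nodes.
Last, for every fixed $r\ge2$, we obtain codes of polynomial node size that have all the above coding properties and repair every node with asymptotically optimal bandwidth.
\end{abstract}

\section{Introduction}\label{sec:intro}

A distributed storage system that uses an $(n,k)$ MDS array code survives the loss of any $r=n-k$ of its $n$ nodes with the least possible redundancy. When the stored data change often, the cost of keeping the parities current also matters. Its standard measure is the \emph{update complexity} $\theta$, the average number of parity symbols that depend on one data symbol. Every MDS code has $\theta\ge r$. Over a large field, a systematic Reed--Solomon code attains this bound. Array codes, however, were introduced in order to work with XOR operations alone, and over $\F_2$ the bound is much harder to attain. In particular, for $k,r\ge2$ it cannot be attained by a binary code with dedicated data nodes and parity nodes~\cite{BBV96,BR99}.

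Binary MDS codes with $\theta=r$ do exist when data and parity share nodes. For $r=2$, constructions include those of Zaitsev et al.~\cite{ZZS83} and of Blaum and Roth~\cite{BR99}, the X-code~\cite{XB99}, the B-code~\cite{XBBW99} and the P-code~\cite{Jin09}. Their lengths are tied to primes or to perfect one-factorizations of complete graphs. For $r=3$ and $r=4$ there are algebraic families at lengths determined by special primes~\cite{BR99,LR06,CB09}, and duality interchanges $k$ and $r$. Beyond $\min\{k,r\}\le4$, we are aware only of isolated binary examples and of constructions over larger fields, such as~\cite{ST13}.

Li, Lin, Chen, Han and Hou~\cite{Li20} studied the update problem for arbitrary placements of data and parity. They constructed MDS codes that minimize the network traffic of an update, and proved that for $1<k<n-1$ every vertical code that does so (with $k$ dividing the number of data symbols per node) has $\theta\ge r+\frac{k-1}{k}$. Thus their codes do not settle the classical question, which is the subject of this paper:
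\begin{quote}
\emph{For which $n$ and $k$ is there a binary MDS array code with $\theta=r$?}
\end{quote}

A related question concerns decoding. The simplest erasure decoder is \emph{peeling}, or belief propagation, which repeatedly solves a parity equation that has only one unknown. MDS array codes that can be decoded in this way are called MDS array BP-XOR codes. They have been studied for $k=2$ and $r=2$, and necessary conditions are known in general~\cite{Wang12,PSW16}. For general parameters, peeling has been obtained at the price of extra storage. Zigzag-decodable codes~\cite{SG13,FYX19} and Mojette codes~\cite{Arslan17} add shifted copies of the data sequences, so their parity nodes are longer than their data nodes, and the codes are only asymptotically MDS.

We answer both questions with one construction, which works for all $n$ and $k$.

\begin{figure}[h]
\centering
(a)\quad
\begin{tabular}{|c|c|c|c|}
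\hline
$x_1$ & $x_2$ & $x_1+x_2$ & $x_1+x_2$\\ \hline
$x_1'$ & $x_1'+x_2'$ & $x_1'+x_2'$ & $x_2'$\\ \hline
\end{tabular}
\qquad (b)\quad
\begin{tabular}{|c|c|c|c|}
\hline
$x_1$ & $x_2$ & $\underline{x_1'}+x_2$ & $x_1+x_2$\\ \hline
$x_1'$ & $x_1'+x_2'$ & $\underline{x_1}+x_2'$ & $x_2'$\\ \hline
\end{tabular}
\caption{Two $(4,2)$ array codes with $\theta=2$, where column $i$ is node $i$. Code (a) is not MDS. Exchanging the underlined terms gives code (b), which is MDS and can be decoded by peeling.}
\label{fig:ex}
\end{figure}

Fig.~\ref{fig:ex} shows the basic operation. Code (a) consists of two independent rows that keep their parities in different nodes. If nodes 1 and 2 are lost, the second row can be decoded, but the first row has two equations that both contain two unknowns. In code (b), the rows have exchanged one term in node 3. This does not change the number of equations in which a symbol appears. The decoder now finds $x_1$ from $x_1+x_2'$, then $x_2$ from $x_1+x_2$, and finally $x_1'$ from $x_1'+x_2$. The other five pairs of lost nodes are also decoded by peeling.

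In general, each row is replaced by a shift code whose ends are joined into a cycle. This removes the extra storage, but it also removes the place where peeling could start. We use many such rows, with different placements of the parities, and exchange terms so that a row with many unknowns can start from rows with fewer unknowns. The difficulty is that an exchange made for one set of lost nodes is also present for all the other sets. We identify a class of exchanges that is compatible with every set, and show that this class is large enough.

Our results are the following.
\begin{itemize}
\item For all $1\le k<n$, we explicitly construct a vertical MDS array code with $\theta=r$ that is decoded by peeling (Theorem~\ref{th:main} and Corollary~\ref{co:main}). It computes each parity symbol, and recovers each lost symbol, with $k-1$ additions or subtractions. It works over every abelian group, and in particular over $\F_2$.
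\item The node size is at most $n^{15}\binom nk^{9}$, which is polynomial in $n$ for fixed $r$. Every systematic MDS array code decoded by peeling has node size at least $\binom nk/(r(k+1))$ (Theorem~\ref{th:lower}).
\item For $k,r\ge2$, a binary MDS code with $\theta=r$ and prescribed proportions of parity in the nodes exists if, and only if, at most one node holds only data and at most one node holds only parity (Theorem~\ref{th:place}).
\item For fixed $r\ge2$ and polynomial node size, every node can in addition be repaired by reading a number of symbols within a factor $1+O(1/\log n)$ of the cut-set bound (Corollary~\ref{co:repair}).
\end{itemize}
The node sizes are far larger than those of the algebraic constructions for $r\le4$. In particular, our results do not decide the perfect one-factorization conjecture, which concerns $r=2$ with very small nodes.

Section~\ref{sec:pre} fixes the terminology, and Section~\ref{sec:nec} proves the necessary conditions. Section~\ref{sec:tracks} develops the components of the construction, which is given in Section~\ref{sec:code}. Sections~\ref{sec:place} and~\ref{sec:repair} treat parity placement and repair, and Section~\ref{sec:con} concludes with open problems.

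\section{Preliminary}\label{sec:pre}

\subsection{Definition}

We write $[n]\triangleq\{1,\dots,n\}$ and fix integers $1\le k<n$. A \emph{pattern} is a set $\E\subset[n]$ of $r=n-k$ lost nodes, and $\bar\E\triangleq[n]\setminus\E$ is the set of surviving nodes. For $S\subseteq[n]$, $\sort(S)$ is the list of the elements of $S$ in increasing order. Table~\ref{tab:not} collects the notation.

\begin{table}[h]
\centering
\caption{Notation}\label{tab:not}
\begin{tabular}{l|l}
\hline\hline
Symbol & Meaning\\ \hline
$r$, $N$, $\Delta$ & $r=n-k$, \ $N=\binom nk$ (the number of patterns), \ $\Delta=kr$\\
$\alpha$ & Node size, i.e., the number of symbols in each node\\
$m_i$, $p_i$ & Numbers of data symbols and of parity symbols in node $i$\\
$x$, $y$ & A data symbol and a parity symbol\\
$\theta$ & Update complexity\\
$\sigma$, $\lambda$ & An arrangement and a track (Section~\ref{sec:tracks})\\
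$s$, $\phi$ & Order of a track and height of a symbol, for a given pattern\\
\hline\hline
\end{tabular}
\end{table}

\subsection{Array codes and update complexity}

All codes in this paper are linear and systematic, as in~\cite{Li20}. An $(n,k)$ array code over $\F_q$ has $k\alpha$ data symbols and $r\alpha$ parity symbols, and each parity symbol is a linear combination of data symbols. Node $i$ holds $m_i$ data symbols and $p_i$ parity symbols, with $m_i+p_i=\alpha$. The code is \emph{MDS} if any $k$ nodes determine all the data. It is \emph{vertical} if all $p_i$ are equal, and \emph{horizontal} if every $p_i$ is $0$ or $\alpha$.

The \emph{graph} of the code is the bipartite graph on the symbols in which a data symbol $x$ is adjacent to a parity symbol $y$ if $x$ has a nonzero coefficient in $y$. The update complexity $\theta$ is the average degree of the data symbols. We reserve the word ``node'' for storage nodes.

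\subsection{Lowest-density peelable codes}

\begin{definition}
A code, or its graph, is \emph{lowest-density} if every data symbol has exactly $r$ neighbors, every parity symbol has exactly $k$ neighbors, and each symbol and its neighbors lie in pairwise distinct nodes.
\end{definition}

\begin{definition}\label{def:peel}
A code is \emph{peelable} if, for every pattern, the lost data symbols can be listed so that each of them has a surviving neighbor whose other neighbors all survive or occur earlier in the list.
\end{definition}

\begin{definition}
An \emph{LDP code} is a lowest-density peelable code in which every parity symbol is the sum of its neighbors.
\end{definition}

An LDP code is specified by its graph, so its symbols may be taken from any abelian group. For a given pattern, we recover the lost data symbols in the listed order, each by subtracting $k-1$ known symbols from a surviving parity symbol. We then recompute each lost parity symbol with $k-1$ additions. Hence an LDP code is MDS, with $\theta=r$, over every abelian group.

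\section{Necessary conditions and a lower bound on the node size}\label{sec:nec}

The first lemma is standard (cf.~\cite{BR99,ST13}), and we include the short proof.

\begin{lemma}\label{le:deg}
In an MDS array code, every data symbol has neighbors in at least $r$ nodes other than its own, and every parity symbol has neighbors in at least $k$ nodes other than its own. Hence $\theta\ge r$, with equality if, and only if, the code is lowest-density.
\end{lemma}
\begin{proof}
A nonzero codeword cannot vanish on $k$ nodes. Applied to a codeword with a single nonzero data symbol, this gives the first claim. The contents of any $k$ nodes take all possible values, so the equation defining a parity symbol must involve at least $k+1$ nodes. This gives the second claim. If $\theta=r$, the graph has exactly $kr\alpha$ edges, so all data symbols have degree $r$ and all parity symbols have degree $k$.
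\end{proof}

The next theorem extends the known obstruction for horizontal binary codes~\cite{BBV96,BR99}.

\begin{theorem}\label{th:nec}
Let $k,r\ge2$. A binary MDS array code with $\theta=r$ has at most one node with $p_i=0$ and at most one node with $m_i=0$.
\end{theorem}
\begin{proof}
By Lemma~\ref{le:deg}, the code is lowest-density. If $p_i=0$, then $r\alpha$ edges leave node $i$, and each of the $r\alpha$ parity symbols receives at most one of them. So each receives exactly one. If there were two such nodes, setting their symbols to $1$ and all other data symbols to $0$ would make every parity symbol $0$. This nonzero codeword vanishes on $n-2\ge k$ nodes, a contradiction.

Similarly, if $m_i=0$, every data symbol has exactly one neighbor in node $i$. The symbols of node $i$ then add up to the sum of all data symbols. Two such nodes would satisfy a linear relation, which is impossible because $k\ge2$.
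\end{proof}

Peeling forces large nodes. The proof is the counting argument that Schwartz and Vardy~\cite{SV06} used for the stopping redundancy, applied to nodes in place of coordinates.

\begin{theorem}\label{th:lower}
Every peelable $(n,k)$ array code satisfies
\begin{equation}
\alpha\ge\frac{1}{r(k+1)}\binom nk .
\end{equation}
\end{theorem}
\begin{proof}
Call the set of nodes that contain a parity symbol or one of its neighbors the support of that symbol. A peelable code is MDS, so every support has at least $k+1$ nodes. For every pattern $\E$, some support meets $\E$ in exactly one node. Indeed, if a data symbol is lost, we take the parity symbol used in the first peeling step, and otherwise we take any lost parity symbol. Such a support consists of $\bar\E$ and one more node, so it serves at most $k+1$ patterns. As there are $r\alpha$ parity symbols, $r\alpha(k+1)\ge N$.
\end{proof}

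\section{Tracks and exchanges}\label{sec:tracks}

We first work with infinite periodic graphs. They are made finite in Section~\ref{sec:code}.

\subsection{Tracks}

An \emph{arrangement} is a permutation of $[n]$, written as
\[
\sigma=(i_1,\dots,i_k\mid j_1,\dots,j_r).
\]
Its two parts are the \emph{data list} and the \emph{parity list}. A \emph{track} $\lambda$ with arrangement $\sigma$ has a data symbol $x_{\lambda,a,t}$ in node $i_a$ and a parity symbol $y_{\lambda,b,t}$ in node $j_b$, for all $a\in[k]$, $b\in[r]$ and $t\in\Z$. We call $t$ the \emph{time} of the symbol. The edges of the track are given by
\begin{equation}\label{eq:track}
y_{\lambda,b,t}=\sum_{a=1}^{k}x_{\lambda,a,t+ab}.
\end{equation}
The edge between $y_{\lambda,b,t}$ and $x_{\lambda,a,t+ab}$ is denoted by $e(\lambda,a,b,t)$, and its \emph{span} is the interval $[t,t+ab]$. A track is lowest-density. It is a two-sided infinite version of the shift codes of~\cite{SG13,FYX19}, and Lemma~\ref{le:height} below expresses their zigzag decoding order in a form suited to our purpose.

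Fix a pattern $\E$. The lost data symbols and the surviving parity symbols are called \emph{active}. In the track $\lambda$, let
\[
\{a: i_a\in\E\}=\{a_1<\dots<a_s\},\qquad \{b: j_b\notin\E\}=\{b_1<\dots<b_s\}.
\]
These sets have the same size because $|\E|=r$. We call $s$ the \emph{order} of the track, and note that $s\le\min\{k,r\}$. The active symbols $x_{\lambda,a_u,t}$ and $y_{\lambda,b_u,t}$ have \emph{level} $u$.

An edge is active if both of its ends are active. An active edge $xy$ is \emph{matched} if its ends have the same level, and then we direct it as $x\to y$. Every other active edge is directed as $y\to x$. Each active symbol lies on exactly one matched edge. The arc $x\to y$ means that $x$ is to be computed from $y$, and the arc $y\to x$ means that $x$ must be known before $y$ is used.

Put $h_1=0$ and $h_{u+1}=h_u+(a_{u+1}-a_u)(b_u+\frac12)$ for $u<s$. The \emph{heights} of the active symbols are
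\begin{equation}\label{eq:height}
\phi(x_{\lambda,a_u,t})\triangleq t-h_u,\qquad \phi(y_{\lambda,b_u,t})\triangleq t+a_ub_u-h_u .
\end{equation}
Orders, levels, arcs and heights all depend on $\E$.

\begin{lemma}\label{le:height}
The height of an active symbol differs from its time by at most $\Delta$. In a track, the height is constant along each arc $x\to y$, and it drops by an amount in $[\frac12,\Delta]$ along each arc $y\to x$.
\end{lemma}
\begin{proof}
The first claim holds because both $h_u$ and $a_ub_u$ lie in $[0,\Delta]$. For the edge $xy=e(\lambda,a_v,b_u,t)$, we obtain from \eqref{eq:height} that
\[
\phi(y)-\phi(x)=h_v-h_u-(a_v-a_u)b_u=
\begin{cases}
\sum_{c=u}^{v-1}(a_{c+1}-a_c)(b_c-b_u+\frac12), & v>u,\\
0, & v=u,\\
\sum_{c=v}^{u-1}(a_{c+1}-a_c)(b_u-b_c-\frac12), & v<u.
\end{cases}
\]
In either sum, the first factors are positive integers with total less than $k$, and the second factors lie in $[\frac12,r]$.
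\end{proof}

Thus a track has no directed cycle. A track of order at least two does have infinite directed walks, and they become cycles when time is taken modulo a period. Our task is to remove all infinite walks, for all patterns at once.

\subsection{Exchanges}

\begin{definition}\label{def:twin}
Arrangements $\sigma=(i_1,\dots,i_k\mid j_1,\dots,j_r)$ and $\sigma'=(i'_1,\dots,i'_k\mid j'_1,\dots,j'_r)$ \emph{agree at} $(a,b)$ if $i_a=i'_a$, $j_b=j'_b$, and
\[
\{i_1,\dots,i_{a-1}\}=\{i'_1,\dots,i'_{a-1}\},\qquad \{j_1,\dots,j_{b-1}\}=\{j'_1,\dots,j'_{b-1}\}.
\]
If $\lambda\ne\lambda'$ are tracks with these arrangements, the edges $xy=e(\lambda,a,b,t)$ and $x'y'=e(\lambda',a,b,t)$ are \emph{twins}. To \emph{exchange} them is to replace them by the \emph{new edges} $xy'$ and $x'y$.
\end{definition}

An exchange does not alter the track, level or height of any symbol. Active new edges are directed by the same rule as before. The point of Definition~\ref{def:twin} is that it does not refer to a pattern, while the next lemma holds for every pattern.

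\begin{lemma}\label{le:exchange}
In a disjoint union of tracks, exchange any collection of pairs of twins in which no edge occurs twice. The resulting graph is lowest-density. Moreover, for every pattern:
\begin{enumerate}
\item the four edges $xy$, $x'y'$, $xy'$, $x'y$ of an exchange are all inactive, all matched, or all active and unmatched;
\item every active symbol lies on exactly one matched edge.
\end{enumerate}
\end{lemma}
\begin{proof}
The symbols $x$ and $x'$ lie in the same node. If they are active, both have level $|\{i_1,\dots,i_a\}\cap\E|$. Likewise $y$ and $y'$ lie in the same node, and if they are active, both have level $|\{j_1,\dots,j_b\}\setminus\E|$. So an exchange only replaces a neighbor of a symbol by another one with the same node and, if active, the same level. All the claims follow.
\end{proof}

\subsection{Helper arrangements}

We next show that a matched edge of level $u$ has a twin in a track of order $u$. Let $\sigma$ have order $s$ for $\E$, and let $u\in[s]$. Put $(a,b)=(a_u,b_u)$ and $S=\{i_1,\dots,i_a,j_1,\dots,j_b\}$. Then $|S\cap\E|=u+(b-u)=b$, so $|\E\setminus S|=r-b$ and $|\bar\E\setminus S|=k-a$. We can therefore define the \emph{helper} arrangement
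\begin{equation}\label{eq:helper}
\sigma[\E,u]\triangleq\big(\sort\{i_1,\dots,i_{a-1}\},\,i_a,\,\sort(\bar\E\setminus S)\ \big|\ \sort\{j_1,\dots,j_{b-1}\},\,j_b,\,\sort(\E\setminus S)\big).
\end{equation}
For example, the helper of $(1,2\mid3,4)$ for $\E=\{1,2\}$ and $u=1$ is $(1,4\mid3,2)$. These are the arrangements of the two rows in Fig.~\ref{fig:ex}.

\begin{lemma}\label{le:helper}
The arrangement $\sigma[\E,u]$ agrees with $\sigma$ at $(a,b)$. For the pattern $\E$ it has order $u$, and its last active data position and last active parity position are $a$ and $b$.
\end{lemma}
\begin{proof}
Agreement is clear from \eqref{eq:helper}. The data nodes after position $a$ all survive, and the parity nodes after position $b$ are all lost. Exactly $u$ of the first $a$ data nodes are lost.
\end{proof}

Call a set of arrangements \emph{closed} if it contains all helpers of its members. The set of all $n!$ arrangements is closed, and this would be enough for the existence of LDP codes. To bound the node size we use a smaller set. Let $\Sigma$ consist of the arrangements with the following two properties:
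\begin{itemize}
\item[(P1)] $i_c\le c+r$ for all $c\in[k]$, and $j_c\le c+k$ for all $c\in[r]$;
\item[(P2)] each of the two lists is made of an increasing list, a middle entry and another increasing list, where the increasing lists may be empty.
\end{itemize}
Every arrangement whose two lists are increasing belongs to $\Sigma$.

\begin{lemma}\label{le:closed}
The set $\Sigma$ is closed, and $|\Sigma|\le\Delta^2N^3$.
\end{lemma}
\begin{proof}
Let $\sigma\in\Sigma$ and $\sigma'=\sigma[\E,u]$. Property (P2) holds for $\sigma'$ by \eqref{eq:helper}. We verify (P1) for its data list $(i'_1,\dots,i'_k)$, the parity list being symmetric. If $c<a$, then $i'_c\le\max\{i_1,\dots,i_c\}\le c+r$. If $c=a$, then $i'_c=i_c$. If $c>a$, then $[c+r]$ contains at least $c$ data nodes of $\sigma'$, and at least $c-a$ of them lie in $\bar\E\setminus S$. As $i'_c$ is the $(c-a)$-th smallest element of that set, $i'_c\le c+r$.

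A member of $\Sigma$ has one of $N$ possible sets of data nodes. Given this set, its data list is determined by the position $a$ of the middle entry, the set $\{i_1,\dots,i_a\}\subseteq[a+r]$, and the entry $i_a$. This leaves at most $k\cdot N\cdot k$ choices. Similarly, there are at most $r^2N$ choices for the parity list.
\end{proof}

\section{Explicit construction of LDP codes}\label{sec:code}

In this section, $\Sigma'$ is a nonempty closed set of arrangements. We take $K$ disjoint tracks with arrangements in $\Sigma'$, such that each member of $\Sigma'$ is the arrangement of at least
\begin{equation}\label{eq:nu}
\nu\triangleq\Delta\,2^{\min\{k,r\}}
\end{equation}
of them. We also put $L\triangleq9\Delta$. We first mark pairs of twins in the union of these tracks, and afterwards exchange all marked pairs together.

\subsection{Plugs and barriers}

Fix a pattern $\E$. Let $y$ be an active parity symbol of level $u$ in a track $\lambda$ with arrangement $\sigma$ and order greater than $u$, and let $xy$ be its matched edge. To \emph{plug} $y$ is to do the following.
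\begin{enumerate}
\item Take an unused track $\lambda'$ with arrangement $\sigma[\E,u]$, and call it a \emph{child} of $\lambda$.
\item Mark the pair formed by $xy$ and its twin $x'y'$ in $\lambda'$. Call $x'$ the \emph{stopper} of $y$.
\item Besides $y'$, the symbol $x'$ has $u-1$ active neighbors in $\lambda'$, one at each of the levels $1,\dots,u-1$. Plug each of them.
\end{enumerate}
By Lemma~\ref{le:helper}, the twin exists and is a matched edge of level $u$, and $\lambda'$ has order $u$. So the procedure is well defined and terminates. After the exchange, $x$ will be computed from $y'$, which lies in a track of smaller order, and $y$ will serve only to compute its stopper.

For a track $\lambda$ of order $s$ and an integer $w$, the \emph{barrier for $(\lambda,\E)$ in slot $w$} is obtained by plugging all active parity symbols of $\lambda$ that have level less than $s$ and height in
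\[
[wL+3\Delta,\ wL+5\Delta).
\]
We call $\lambda$ the \emph{root} of the barrier. In step 1, ``unused'' means different from the root and from all tracks taken earlier for the same barrier. Hence the tracks of a barrier form a tree, in which each child is joined to its parent by exactly one marked pair. If $s\le1$, nothing is marked.

\begin{lemma}\label{le:barrier}
A barrier in slot $w$ uses at most $\nu$ tracks and marks no edge twice. The ends of its marked edges have times in $[wL+2\Delta,\,wL+7\Delta)$. Consequently, for every pattern, those ends that are active have heights in $[wL+\Delta,\,wL+8\Delta)$.
\end{lemma}
\begin{proof}
We may assume $s\ge2$. By induction on $u$, plugging a symbol of level $u$ takes $1+\sum_{v<u}2^{v-1}=2^{u-1}$ tracks. The root has $2\Delta$ plugged symbols at each level below $s$. So the barrier uses $1+2\Delta(2^{s-1}-1)\le\nu$ tracks, and step 1 never runs out of tracks.

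In the root, the marked edges are the matched edges of distinct symbols. In any other track of the barrier, there is one marked edge at each level. So no edge is marked twice.

Let $x'y'=e(\lambda',a,b,t)$ in step 2. By Lemma~\ref{le:helper}, the matched edge of a symbol plugged in step 3 is $e(\lambda',a',b',t+ab-ab')$ for some $a'<a$ and $b'<b$. Its span is contained in $[t,t+ab]$. By induction, the span of every marked edge is contained in the span of a marked edge of the root. By Lemma~\ref{le:height}, the plugged symbols of the root have times in $[wL+2\Delta,wL+6\Delta)$, and every span has length at most $\Delta$. This proves the claim about times. The claim about heights follows from Lemma~\ref{le:height}.
\end{proof}

\subsection{Construction of the code}

For each pattern $\E$, list the $K$ pairs $(\lambda,\E)$ so that the orders of the tracks $\lambda$ for $\E$ are nondecreasing. Concatenate these $N$ lists, and number the entries $w=0,1,\dots,NK-1$. Place a barrier for the $w$-th pair in slot $w$. Then translate all these barriers in time by every multiple of
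\[
T\triangleq LNK,
\]
so that each slot $w\in\Z$ holds one barrier.

By Lemma~\ref{le:barrier}, edges marked in different slots have no common end, so no edge is marked twice. Let $\widetilde G$ be the graph obtained by exchanging all marked pairs. It is invariant under $t\mapsto t+T$. Let $G$ be the finite graph obtained from $\widetilde G$ by taking time modulo $T$, and let $\mathcal C$ be the code in which each parity symbol is the sum of its neighbors in $G$.

\subsection{Peeling}

Fix a pattern $\E$, and direct the active edges of $\widetilde G$ accordingly. Let the \emph{slab} $V_w$ be the finite set of active symbols with heights in $[wL,(w+1)L)$. The first lemma below shows that no barrier does harm, whichever pattern it was built for. The second describes the effect of the barriers built for $\E$.

\begin{lemma}\label{le:slab}
No slab contains a directed cycle. An arc that leaves $V_w$ is an arc of an original track. Its tail has height less than $wL+\Delta$, and its head lies in $V_{w-1}$ and has height at least $(w-1)L+8\Delta$.
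\end{lemma}
\begin{proof}
By Lemma~\ref{le:barrier}, an active new edge of the barrier in slot $w$ has both ends in $V_w$. So an arc between different slabs is an original arc, and the claims about it follow from Lemma~\ref{le:height}.

The tracks of the barrier in slot $w$ form a tree, with one exchange for each edge of the tree. Working down from the root, we can therefore choose a real constant $c_\lambda$ for each track so that the following holds. If $\psi\triangleq\phi+c_\lambda$ on the track $\lambda$, then $\psi(x)=\psi(x')$ for each exchanged pair $xy$, $x'y'$ of this barrier whose edges are active. We put $c_\lambda=0$ for the tracks outside the barrier. For such a pair,
\[
\psi(y')-\psi(x)=\phi(y')-\phi(x'),\qquad \psi(y)-\psi(x')=\phi(y)-\phi(x).
\]
By Lemmas~\ref{le:height} and~\ref{le:exchange}, $\psi$ is constant along each arc of $V_w$ that starts at a data symbol, and it strictly decreases along each arc of $V_w$ that starts at a parity symbol. A directed cycle would contain arcs of both kinds, so there is none.
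\end{proof}

It follows that an infinite directed walk passes, in order, through all slabs below the one in which it starts. We call its part in such a slab $V_w$ a \emph{crossing}. A crossing of $V_w$ starts at height at least $wL+8\Delta$ and ends at a parity symbol of height less than $wL+\Delta$. The next crossing starts in the track in which this one ends.

\begin{lemma}\label{le:cross}
Suppose that slot $w$ holds a barrier for $(\lambda,\E)$. Whenever a crossing of $V_w$ changes tracks, it moves to a track of smaller order. No crossing of $V_w$ lies entirely in $\lambda$.
\end{lemma}
\begin{proof}
Let $Z$ consist of the plugged symbols of the barrier and their stoppers. We claim that no arc enters $Z$ from outside. The only arc into a plugged symbol $y$ is its matched edge, which after the exchange comes from its stopper. The arcs into a stopper $x'$ are its unmatched active edges. These edges were not exchanged, because this barrier marks only edges that are matched for $\E$, and the other barriers mark no edge at $x'$. Their other ends were plugged in step 3. This proves the claim.

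By Lemma~\ref{le:barrier}, all symbols of $Z$ have heights below $wL+8\Delta$. So a crossing starts outside $Z$, and by the claim it never meets $Z$.

Each exchange of the barrier creates two arcs between tracks, namely $x\to y'$ and $x'\to y$. The second lies in $Z$, so a crossing can use only the first. This arc leads from a parent to a child, and a child has smaller order than its parent.

Now suppose that a crossing lies entirely in $\lambda$. Two consecutive parity symbols on it are joined by an unmatched arc followed by a matched arc. Hence they have different levels, and the height drops by at most $\Delta$ between them. The crossing descends from height at least $wL+8\Delta$ to height less than $wL+\Delta$, so it has two consecutive parity symbols with heights in $[wL+3\Delta,wL+5\Delta)$. One of them has level less than the order of $\lambda$. That symbol is plugged and lies in $Z$, a contradiction.
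\end{proof}

We can now prove the main theorem.

\begin{theorem}\label{th:main}
$\mathcal C$ is an $(n,k)$ LDP code with node size $\alpha=9\Delta NK^2$. For each node $i$, the ratio $p_i/\alpha$ equals the fraction of the tracks that have $i$ in their parity list.
\end{theorem}
\begin{proof}
In $G$, each track has $kT$ data symbols and $rT$ parity symbols, with $T$ symbols in each node. This gives $\alpha=KT$ and the value of $p_i/\alpha$. By Lemma~\ref{le:exchange}, $\widetilde G$ is lowest-density. The neighbors of a symbol lie in distinct nodes, so they remain distinct modulo $T$. Hence $G$ is lowest-density as well.

Fix a pattern $\E$. We show that $\widetilde G$ has no infinite directed walk. Let $\lambda_1,\dots,\lambda_K$ be the tracks in the order in which they were listed for $\E$. By periodicity, an infinite walk would cross $K$ consecutive slabs whose barriers are built for
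\[
(\lambda_K,\E),\ (\lambda_{K-1},\E),\ \dots,\ (\lambda_1,\E),
\]
in this order. By Lemma~\ref{le:cross}, each change of tracks in these slabs lowers the order of the current track, and hence lowers its index. We claim that the walk leaves the slab of $(\lambda_c,\E)$ in a track of index less than $c$. Indeed, it enters that slab in a track of index at most $c$, trivially for $c=K$ and by downward induction otherwise. If the index equals $c$, Lemma~\ref{le:cross} forces a change of tracks. For $c=1$ the claim is absurd, so there is no infinite walk.

Activity and levels do not depend on time, so the arcs of $\widetilde G$ induce arcs of $G$. A directed cycle in $G$ would lift to an infinite directed walk in $\widetilde G$. Hence $G$ has no directed cycle, and we can list the lost data symbols so that each comes after all the others that can be reached from it. Let $x$ be one of them, and let $x\to y$ be its matched edge. Then $y$ survives. Every other lost neighbor of $y$ is the head of an arc from $y$, so it occurs before $x$ in the list. This is the condition of Definition~\ref{def:peel}.
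\end{proof}

\begin{corollary}\label{co:main}
For all $1\le k<n$, there is a vertical $(n,k)$ LDP code with
\begin{equation}\label{eq:size}
\alpha\le n^{15}\binom nk^{9}.
\end{equation}
In particular, there is a binary $(n,k)$ MDS array code with update complexity exactly $n-k$.
\end{corollary}
\begin{proof}
Take $\nu$ tracks for each member of $\Sigma$. Since $2^{\min\{k,r\}}\le N$, Lemma~\ref{le:closed} gives $K\le\Delta^3N^4$. Theorem~\ref{th:main} then gives an LDP code with node size at most $9\Delta^7N^9$. The disjoint union of its $n$ images under cyclic shifts of the nodes is a vertical LDP code. As $\Delta\le n^2/4$, its node size satisfies \eqref{eq:size}.
\end{proof}

{\bf Remark.} The construction is deterministic and takes time polynomial in $\alpha$. For $2\le k\le n-2$, we have $n\le N$ and $r(k+1)=O(N^{2/3})$. Theorem~\ref{th:lower} and Corollary~\ref{co:main} therefore show that, as $n\to\infty$, the least node size of a peelable code and the least node size of an LDP code are both $\binom nk^{\Theta(1)}$.

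\section{Placement of the parity symbols}\label{sec:place}

The array codes of~\cite{Li20} allow each node its own number of parity symbols. We now show that, up to scaling, Theorem~\ref{th:nec} is the only restriction on these numbers for binary MDS codes with optimal update complexity.

\begin{theorem}\label{th:place}
Let $k,r\ge2$, and let $\pi_1,\dots,\pi_n\in[0,1]$ be rational numbers with sum $r$. The following are equivalent.
\begin{enumerate}
\item For some $\alpha$, there is an $(n,k)$ LDP code with $p_i=\pi_i\alpha$ for all $i$.
\item For some $\alpha$, there is a binary $(n,k)$ MDS array code with $\theta=r$ and $p_i=\pi_i\alpha$ for all $i$.
\item At most one $\pi_i$ equals $0$, and at most one $\pi_i$ equals $1$.
\end{enumerate}
\end{theorem}
\begin{proof}
Clearly 1) implies 2), and 2) implies 3) by Theorem~\ref{th:nec}. Assume 3). Call node $i$ \emph{extreme} if $\pi_i\in\{0,1\}$, and renumber the nodes so that the extreme ones have the smallest numbers. Let $\Sigma'$ consist of the members of $\Sigma$ in which the node with $\pi_i=0$, if there is one, is first in the data list, and the node with $\pi_i=1$, if there is one, is first in the parity list. In such an arrangement, an extreme node is both the first and the smallest entry of its list. By \eqref{eq:helper}, it remains first in every helper. So $\Sigma'$ is closed.

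For $\sigma\in\Sigma'$, let $\mathbf v_\sigma\in\{0,1\}^n$ be the indicator vector of its parity nodes. These vectors lie in the polytope
\[
Q=\Big\{\mathbf v\in[0,1]^n:\ \sum_{i}v_i=r,\ \ v_i=\pi_i\text{ for every extreme }i\Big\}.
\]
The vertices of $Q$ are $0/1$ vectors. Each of them equals $\mathbf v_\sigma$ for the arrangement $\sigma\in\Sigma'$ with the corresponding increasing lists. Let $\bar{\mathbf v}$ be the average of $\mathbf v_\sigma$ over $\Sigma'$, and let $\boldsymbol\pi=(\pi_1,\dots,\pi_n)$. The non-extreme coordinates of $\boldsymbol\pi$ lie strictly between $0$ and $1$. Hence, for a small rational $\delta>0$, the point $(\boldsymbol\pi-\delta\bar{\mathbf v})/(1-\delta)$ lies in $Q$, and it is a rational convex combination of the vertices. It follows that
\[
\boldsymbol\pi=\sum_{\sigma\in\Sigma'}\omega_\sigma\mathbf v_\sigma
\]
with positive rational weights $\omega_\sigma$ of sum $1$. Choose $K$ so that every $K\omega_\sigma$ is an integer not less than $\nu$, take $K\omega_\sigma$ tracks with arrangement $\sigma$, and apply Theorem~\ref{th:main}.
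\end{proof}

Thus, although a horizontal binary code cannot have $\theta=r$, a code that keeps all but an arbitrarily small fraction of its parity symbols in $r$ nodes can.

\section{A class of LDP codes with asymptotically optimal repair bandwidth}\label{sec:repair}

By the cut-set bound~\cite{Dim10}, the repair of one node of an MDS array code requires at least
\[
\beta^*\triangleq\frac{(n-1)\alpha}{r}
\]
symbols from the other nodes. Zigzag codes~\cite{TWB13} meet this bound for their data nodes and have $\theta=r$, but they need nonbinary coefficients to be MDS. The binary codes of~\cite{EnGad13} meet it for the data nodes when $r=2$, at the cost of a larger update complexity.

We apply the permutations and the duplication technique of~\cite{TWB13} to an LDP code. No coefficients are needed, because peelability passes to every covering of the graph.

\begin{theorem}\label{th:repair}
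Suppose that an $(n,k)$ LDP code with node size $\alpha_0$ is given, and let $g\in[n]$. There is an $(n,k)$ LDP code with node size $\alpha=r^g\alpha_0$ and the same ratios $p_i/\alpha$, in which each node $i$ can be repaired by reading at most
\begin{equation}\label{eq:repair}
\beta^*+\Big(\Big\lceil\frac ng\Big\rceil-1\Big)\alpha+kp_i
\end{equation}
symbols from the other nodes.
\end{theorem}
\begin{proof}
Divide the nodes into $g$ groups of size at most $\lceil n/g\rceil$, and let $f(i)\in[g]$ be the group of node $i$. Let $\mathbf e_1,\dots,\mathbf e_g$ be the unit vectors of $\Z_r^g$. Replace each symbol $v$ of the given code by the symbols $(v,\mathbf z)$, $\mathbf z\in\Z_r^g$, stored in the same node. For a data symbol $x$ in node $i$, number its neighbors $y_0,\dots,y_{r-1}$, and join
\[
(x,\mathbf z)\quad\text{to}\quad(y_c,\ \mathbf z+c\,\mathbf e_{f(i)}),\qquad c=0,\dots,r-1.
\]
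Each copy of a symbol is then adjacent to exactly one copy of each of its original neighbors. So the new graph is lowest-density. It is also peelable, since in a peeling list of the given code we may replace each symbol by all of its copies.

To repair node $i$, read the other nodes of its group completely. From every remaining node, read the $\alpha/r$ symbols $(v,\mathbf z)$ with $z_{f(i)}=0$. Let $(x,\mathbf z)$ be a data symbol of node $i$. It has a neighbor $(y,\mathbf z')$ with $z'_{f(i)}=0$, and this neighbor has been read. Any other neighbor of $(y,\mathbf z')$ lies in a node $i'\ne i$, and its label differs from $\mathbf z'$ by a multiple of $\mathbf e_{f(i')}$. Either $f(i')=f(i)$, or coordinate $f(i)$ of that label is $0$. In both cases the symbol has been read, so $(x,\mathbf z)$ can be computed. Finally, each of the $p_i$ parity symbols of node $i$ is recomputed by reading its $k$ neighbors. The total is at most \eqref{eq:repair}.
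\end{proof}

\begin{corollary}\label{co:repair}
Let $k,r\ge2$.
\begin{enumerate}
\item For each $g\in[n]$, there is a vertical LDP code with $\alpha\le r^gn^{15}N^9$ in which every node is repaired by reading at most $(1+\frac rg+\frac{r^2}{n})\beta^*$ symbols. For fixed $r$ and $g=\lceil\log_rn\rceil$, the node size is polynomial in $n$, and the factor is $1+O(1/\log n)$.
\item For each $\varepsilon>0$, there is an LDP code in which each of the nodes $1,\dots,k$ holds at least $(1-\varepsilon)\alpha$ data symbols and is repaired by reading at most $(1+\varepsilon)\beta^*$ symbols.
\end{enumerate}
\end{corollary}
\begin{proof}
For 1), apply Theorem~\ref{th:repair} to the code of Corollary~\ref{co:main}, and use $\lceil n/g\rceil-1\le(n-1)/g$, $p_i=r\alpha/n$ and $k\le n-1$. For 2), take a rational $\delta$ with $0<\delta<\min\{\varepsilon/r,\,1/k\}$. Theorem~\ref{th:place} gives an LDP code with $\pi_i=\delta$ for $i\le k$ and $\pi_i=1-k\delta/r$ for $i>k$. Apply Theorem~\ref{th:repair} with $g=n$, and note that $k\delta\alpha\le\varepsilon\beta^*$.
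\end{proof}

\section{Conclusion}\label{sec:con}

We proved that the lower bound $\theta\ge n-k$ on the update complexity is attained by binary MDS array codes for all $n$ and $k$ (Corollary~\ref{co:main}). The codes are decoded by peeling, so they are also MDS array BP-XOR codes for all parameters. Their node size is optimal for peeling up to the constant in the exponent (Theorem~\ref{th:lower}). We also determined the possible proportions of parity in the nodes (Theorem~\ref{th:place}), and showed that asymptotically optimal repair can be added with no loss in redundancy or update complexity (Corollary~\ref{co:repair}).

The following questions are left open.
\begin{enumerate}
\item Theorem~\ref{th:lower} applies only to peelable codes. Do binary MDS array codes with $\theta=r$ exist with node size polynomial in $n$ at every rate?
\item What is the correct exponent of $\binom nk$ in the least node size of an LDP code? We have not tried to optimize \eqref{eq:size}.
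\item For general $n$ and $k$, can a binary MDS code with $\theta=r$ meet the cut-set bound exactly at every node?
\item What is the trade-off, over $\F_2$, between the update complexity and the update bandwidth of~\cite{Li20}?
\end{enumerate}

\begin{thebibliography}{99}

\bibitem{BBV96} M. Blaum, J. Bruck, and A. Vardy, ``MDS array codes with independent parity symbols,'' \emph{IEEE Trans. Inf. Theory}, vol. 42, no. 2, 1996.

\bibitem{BR99} M. Blaum and R. M. Roth, ``On lowest density MDS codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, no. 1, 1999.

\bibitem{ZZS83} G. V. Zaitsev, V. A. Zinov'ev, and N. V. Semakov, ``Minimum-check-density codes for correcting bytes of errors, erasures, or defects,'' \emph{Probl. Inf. Transm.}, vol. 19, 1983.

\bibitem{XB99} L. Xu and J. Bruck, ``X-code: MDS array codes with optimal encoding,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, no. 1, 1999.

\bibitem{XBBW99} L. Xu, V. Bohossian, J. Bruck, and D. G. Wagner, ``Low-density MDS codes and factors of complete graphs,'' \emph{IEEE Trans. Inf. Theory}, vol. 45, no. 6, 1999.

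\bibitem{Jin09} C. Jin, H. Jiang, D. Feng, and L. Tian, ``P-Code: A new RAID-6 code with optimal properties,'' in \emph{Proc. Int. Conf. Supercomputing}, 2009.

\bibitem{LR06} E. Louidor and R. M. Roth, ``Lowest density MDS codes over extension alphabets,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 7, 2006.

\bibitem{CB09} Y. Cassuto and J. Bruck, ``Cyclic lowest density MDS array codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 55, no. 4, 2009.

\bibitem{ST13} M. Sandell and F. Tosato, ``Lowest density MDS array codes for reliable smart meter networks,'' arXiv:1310.3695, 2013.

\bibitem{Li20} Z. Li, S.-J. Lin, P.-N. Chen, Y. S. Han, and H. Hou, ``Update bandwidth for distributed storage,'' arXiv:2005.11894, 2020.

\bibitem{Wang12} Y. Wang, ``LT codes for efficient and reliable distributed storage systems revisited,'' arXiv:1207.5542, 2012.

\bibitem{PSW16} M. B. Paterson, D. R. Stinson, and Y. Wang, ``On encoding symbol degrees of array BP-XOR codes,'' \emph{Cryptogr. Commun.}, vol. 8, 2016.

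\bibitem{SG13} C. W. Sung and X. Gong, ``A ZigZag-decodable code with the MDS property for distributed storage systems,'' in \emph{Proc. IEEE Int. Symp. Inf. Theory}, 2013.

\bibitem{FYX19} X. Fu, S. Yang, and Z. Xiao, ``Decoding and repair schemes for shift-XOR regenerating codes,'' arXiv:1907.05058, 2019.

\bibitem{Arslan17} \c{S}. \c{S}. Arslan, ``Asymptotically MDS array BP-XOR codes,'' arXiv:1709.07949, 2017.

\bibitem{SV06} M. Schwartz and A. Vardy, ``On the stopping distance and the stopping redundancy of codes,'' \emph{IEEE Trans. Inf. Theory}, vol. 52, no. 3, 2006.

\bibitem{Dim10} A. G. Dimakis, P. B. Godfrey, Y. Wu, M. J. Wainwright, and K. Ramchandran, ``Network coding for distributed storage systems,'' \emph{IEEE Trans. Inf. Theory}, vol. 56, no. 9, 2010.

\bibitem{TWB13} I. Tamo, Z. Wang, and J. Bruck, ``Zigzag codes: MDS array codes with optimal rebuilding,'' \emph{IEEE Trans. Inf. Theory}, vol. 59, no. 3, 2013.

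\bibitem{EnGad13} E. En Gad, R. Mateescu, F. Blagojevic, C. Guyot, and Z. Bandic, ``Repair-optimal MDS array codes over GF(2),'' arXiv:1302.4129, 2013.

\end{thebibliography}

\end{document}
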